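\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Bt}{\widetilde{\mathbf{B}}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cAt}{\widetilde{\mathcal{A}}}
\newcommand{\cBt}{\widetilde{\mathcal{B}}}
\newcommand{\G}{\mathcal{G}}
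\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\uK}{\underline{K}}
\newcommand{\uL}{\underline{L}}
\newcommand{\un}{\underline{n}}
\newcommand{\us}{\underline{s}}
\newcommand{\wo}{\mathbin{\widehat{\otimes}}}
\newcommand{\bigwo}{\widehat{\bigotimes}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fm}{\mathfrak{m}}

\title[Commuting period matrices]{Commuting period matrices and overconvergence for products of Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Poyeton and Vanni which attaches an overconvergent multivariable $(\varphi,\Gamma)$-module to a family of $p$-adic representations of a product of Galois groups. The period matrix of the family is a product of commuting one-variable period matrices, and each factor comes from one integral and one contraction. The analytic input is the classical one-variable estimates on rings of periods; no Tate--Sen descent theorem or overconvergence theorem is quoted. The same argument gives multivariable Sen theory in families.
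\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$, a set $\Delta$ with $\delta$ elements and, for each $\alpha\in\Delta$, a finite extension $K_\alpha$ of $\Qp$. For such a field $K$, write $\G_K$ for the absolute Galois group, $\chi$ for the cyclotomic character, $H_K$ for its kernel and $\Gamma_K=\G_K/H_K$. The products of these groups over $\Delta$ are $\G_{\uK,\Delta}$, $H_{\uK,\Delta}$ and $\Gamma_{\uK,\Delta}$.

Let $S$ be a commutative $\Qp$-Banach algebra with unit ball $\cO_S$. Let $\mathcal X$ be the set of maximal ideals $\fm_x$ for which $S_x=S/\fm_x$ is finite over $\Qp$. By a \emph{family} we mean $V=S\otimes_{\cO_S}T$, where $T$ is a free $\cO_S$-module of rank $d$ with a continuous linear action of $\G_{\uK,\Delta}$. We put $V_x=S_x\otimes_SV$.

For $\delta=1$, Cherbonnier and Colmez \cite{CC98} proved that the $(\varphi,\Gamma)$-modules of Fontaine \cite{Fon90} are overconvergent; another proof is due to Kedlaya \cite{Ked15}. Berger and Colmez \cite{BC08} treated families by axiomatizing the method of Tate \cite{Tat67} and Sen \cite{Sen80}. For general $\delta$, the modules were introduced by Z\'abr\'adi \cite{Zab18}. For a single representation, their overconvergence is due to Pal and Z\'abr\'adi \cite{PZ21} and to Carter, Kedlaya and Z\'abr\'adi \cite{CKZ21}, and Sen theory is due to Brinon, Chiarellotto and Mazzari \cite{BCM24}.

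Poyeton and Vanni \cite{PV25} extended both theories to families. We reprove their two theorems. The rings involved and the constant $c_3$ are defined in \S\ref{sec:rings}. A basis is called \emph{$c_3$-fixed} by a group if every element of the group acts on it by a matrix $W$ with $v(W-1)>c_3$.

\begin{ithm}\label{thm:sen}
Let $L_\alpha/K_\alpha$ be finite Galois extensions such that $\G_{\uL,\Delta}$ acts trivially on $T/12pT$. There is a tuple $\un(\uL)$, depending only on the fields, such that for $\un\geq\un(\uL)$ the module $(S\wo C_\Delta)\otimes_SV$ has exactly one free $S\otimes L_{\un,\Delta}$-submodule $D$ of rank $d$ with these properties:
\begin{enumerate}
\item $H_{\uL,\Delta}$ fixes $D$ and $\G_{\uK,\Delta}$ preserves it;
\item $D$ has a basis which is $c_3$-fixed by $\Gamma_{\uL,\Delta}$;
\item $(S\wo C_\Delta)\otimes_{S\otimes L_{\un,\Delta}}D\to(S\wo C_\Delta)\otimes_SV$ is bijective.
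\end{enumerate}
For $x\in\mathcal X$, the module attached to $V_x$ is $S_x\otimes_SD$.
\end{ithm}

The main theorem concerns the module $\D^{\dagger,\us}_{\uK,\Delta}(V)$ of \cite[\S4.4]{PV25}, which we construct in \S\ref{sec:oc}.

\begin{ithm}\label{thm:main}
For every family $V$ there is a tuple of integers $\us(V)$ such that, for all $\us\geq\us(V)$:
\begin{enumerate}
\item $\D^{\dagger,\us}_{\uK,\Delta}(V)$ is projective of rank $d$ over $S\wo\B^{\dagger,\us}_{\uK,\Delta}$;
\item the natural map
\[
(S\wo\Bt^{\dagger,\us}_{\Delta})\otimes_{S\wo\B^{\dagger,\us}_{\uK,\Delta}}\D^{\dagger,\us}_{\uK,\Delta}(V)\longrightarrow(S\wo\Bt^{\dagger,\us}_{\Delta})\otimes_SV
\]
is bijective;
\item for $x\in\mathcal X$, the natural map $S_x\wo_S\D^{\dagger,\us}_{\uK,\Delta}(V)\to\D^{\dagger,\us}_{\uK,\Delta}(V_x)$ is bijective.
\end{enumerate}
\end{ithm}

Two points of notation differ from \cite{PV25}. In (2), the statement there prints $\Bt^{\dagger,\us}_{\uK,\Delta}$, whereas the map is defined over $\Bt^{\dagger,\us}_\Delta$, the ring used in the proof there. In (3), $S_x\wo_S-$ means extension of scalars from $S\wo\B^{\dagger,\us}_{\uK,\Delta}$ to $S_x\otimes_{\Qp}\B^{\dagger,\us}_{\uK,\Delta}$. This is the ordinary $S_x\otimes_S-$ when $S$ is noetherian, and it is the only possible reading for general $S$ (Remark \ref{rem:fibre}).

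The proof in \cite{PV25} develops a Tate--Sen formalism over the multivariable rings, using Porat's version of the method for Tate rings \cite{Por22}. Successive approximations are run for $H_{\uL,\Delta}$ and then for each $\Gamma_{L_\alpha}$ in turn. Each pass changes the cocycle on the whole group, and the losses add up, which leads to a congruence modulo $12p^\delta$.

Our proof rests on the fact that the images of the different factors of $\G_{\uL,\Delta}$ commute. They therefore generate closed subalgebras $R_\alpha$ of $\Mat_d(\cO_S)$ which commute with one another. We solve the one-variable problem \emph{with coefficients in $R_\alpha$}. The solutions $M_\alpha$ then commute, and the period matrix of $V$ is
\[
M=\prod_{\alpha\in\Delta}M_\alpha .
\]
Thus no approximation takes place in several variables, and the congruence modulo $12p$ suffices for every $\delta$. The one-variable solution is also direct. It is $U(1+y)$, where $U$ is an integral over $H_L$ and $y$ is the fixed point of a quadratic map. The analytic input is Proposition \ref{prop:TS}, which involves no representation and is an input of \cite{PV25} as well. We do not revisit the applications of Theorem \ref{thm:main} to crystalline and semistable periods given there.

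Several ingredients have earlier sources. Representations with values in the units of a Banach algebra were studied by Sen \cite{Sen93}. The integral $U$ is a closed form of the iterated Poincar\'e series of \cite{Sen80} and \cite[\S3.2]{BC08}. The equation for $y$ is the Riccati equation familiar from the perturbation theory of invariant subspaces \cite{Ste73}. Lemma \ref{lem:unique} adapts the argument of \cite[Lemme 3.2.5]{BC08}, and the final passage from $\uL$ to $\uK$ follows \cite{BC08} and \cite{PV25}.

\section{Tensor products and Galois descent}

A \emph{valued module} is a $\Zp$-module $N$ with a function $v:N\to\mathbf R\cup\{+\infty\}$, infinite only at $0$, such that $v(x+y)\geq\min(v(x),v(y))$ and $v(ax)=v_p(a)+v(x)$ for $a\in\Zp$. The function $v$ extends to $N[1/p]$, and we put $N^+=\{x\in N: v(x)\geq0\}$. In a \emph{valued ring} we also require $v(1)\geq0$ and $v(xy)\geq v(x)+v(y)$. The valuation of a matrix is the least valuation of an entry. A linear map $f$ \emph{loses at most $c$} if $v(f(x))\geq v(x)-c$ for all $x$.

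We give $N_1\otimes_{\Zp}N_2$ the tensor valuation: $v(z)$ is the supremum of $\min_i(v(x_i)+v(y_i))$ over all expressions $z=\sum x_i\otimes y_i$. The completion is $N_1\wo N_2$. This operation is associative and commutative \cite[\S2.1.7]{BGR84}. If $f$ loses at most $c$, then so does $\mathrm{id}\wo f$.

\begin{lemm}\label{lem:tensor}
The module $N_1\wo N_2$ is a valued module. Isometric embeddings of the factors induce an isometric embedding of the completed tensor products.
\end{lemm}

\begin{proof}
Both facts hold for normed $\Qp$-vector spaces \cite[Proposition 17.4]{Sch02}. So it is enough to see that $N_1\otimes_{\Zp}N_2\to N_1[1/p]\otimes_{\Qp}N_2[1/p]$ is isometric. Each expression $\sum x_i\otimes y_i$ involves finitely many elements, so we may assume that $N_1$ and $N_2$ are finitely generated.

Two norms on a finite-dimensional $\Qp$-vector space have a common orthogonal basis \cite{GI63}. Applying this to $v$ and to the norm defined by the lattice, we get $v$-orthogonal $\Zp$-bases $(e_i)$ of $N_1$ and $(f_j)$ of $N_2$. On both sides the valuation of $\sum a_{ij}e_i\otimes f_j$ is then $\min_{i,j}(v_p(a_{ij})+v(e_i)+v(f_j))$.
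\end{proof}

\begin{rema}\label{rem:coord}
Let $R$ be a torsion-free, $p$-adically complete $\Zp$-module with its $p$-adic valuation, and let $N$ be a complete valued module. A lift of a basis of $R/pR$ identifies $R\wo N$ with the module of families $(x_i)$ in $N$ which tend to $0$, with valuation $\min_iv(x_i)$. In particular $(R\wo N)^+=R\wo N^+$.
\end{rema}

Let a finite group $Q$ act on a commutative $\Qp$-algebra $B$. \emph{Galois coordinates} are finitely many $a_i,b_i\in B$ such that $\sum_ia_ih(b_i)$ is $1$ for $h=1$ and $0$ for every other $h\in Q$. If $B$ is a field and the action is faithful, a basis of $B/B^Q$ and its dual for the trace form are Galois coordinates. The next lemma is classical \cite{CHR65}.

\begin{lemm}\label{lem:galois}
Suppose that $B$ has Galois coordinates. Let $D$ be a free $B$-module of rank $d$ with a semilinear action of $Q$. Then $D^Q$ is projective of rank $d$ over $B^Q$, and $B\otimes_{B^Q}D^Q=D$.
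\end{lemm}

\begin{proof}
Put $\Tr=\sum_{h\in Q}h$. We have $x=\sum_ia_i\Tr(b_ix)$ for $x$ in $B$ or in $D$. Hence $B$ is finite projective over $B^Q$, and $x\mapsto\sum_ia_i\otimes\Tr(b_ix)$ is inverse to $B\otimes_{B^Q}D^Q\to D$. The projector $\Tr/|Q|$ makes $D^Q$ a direct summand of the finite projective $B^Q$-module $D$. Its rank is $d$ because $\operatorname{Spec}B\to\operatorname{Spec}B^Q$ is onto.
\end{proof}

\section{Rings of periods in one and several variables}\label{sec:rings}

\subsection{Classical rings and the Tate--Sen estimates}

Let $C$ be the completed algebraic closure of $\Qp$, let $(C^\flat,v_\flat)$ be its tilt, and let $\At=W(C^\flat)$. If $L/\Qp$ is finite, let $L_n=L(\mu_{p^n})$ and let $\A_L\subset\At$ be Fontaine's Cohen ring of the field of norms of $L_\infty/L$. For $s>0$, let $\Lt^s$ be the ring of those $x=\sum_{i\geq0}p^i[x_i]\in\At$ for which $i+\frac{p-1}{ps}v_\flat(x_i)\to+\infty$, and put
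\[
v_s(x)=\inf_{i\geq0}\Big(i+\frac{p-1}{ps}\,v_\flat(x_i)\Big),\qquad \Lambda^s_L=\A_L\cap\Lt^s .
\]
The unit balls of $\Lt^s$ and $\Lambda_L^s$ are $\At^{\dagger,s}$ and $\A^{\dagger,s}_L$. Set $r_n=p^{n-1}(p-1)$.

We use the following standard facts \cite{CC98,Col08}. The ring $\Lt^s$ is a complete valued ring with a continuous isometric Galois action. Frobenius is an equivariant isometry from $\Lt^s$ onto $\Lt^{ps}$, and it maps $\Lambda^s_L$ into $\Lambda^{ps}_L$. The ring $\B^\dagger_L=\bigcup_s\A^{\dagger,s}_L[1/p]$ is a field. If $L/K$ is Galois, then $H_K/H_L$ acts faithfully on $\B_L^\dagger$, and $(\Lambda^s_L)^{H_K}=\Lambda^s_K$. Finally, the formula for $v_s$ shows that
\begin{equation}\label{eq:radius}
\Lt^s\subset\Lt^{s'}\quad\text{and}\quad v_{s'}(x)\geq\frac{s}{s'}\,v_s(x)\qquad\text{for }s\leq s',\ x\in\Lt^s .
\end{equation}

Fix an integer $k$ and constants $c_1>0$, $c_2>0$, $c_3>1/(p-1)$ with
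\begin{equation}\label{eq:const}
c_1+c_2+2c_3<k .
\end{equation}
This is possible with $k=v_p(12p)$, which is our default choice. It also holds for $k=v_p(12p^\delta)$ and the constants used in \cite{PV25}.

\begin{prop}\label{prop:TS}
Let $L/K$ be a Galois extension of finite extensions of $\Qp$. There is an integer $n(L)\geq1$ with the following property. Let $n\geq n(L)$, and let $(\Lt,\Lambda)$ be either $(C,L_n)$ or $(\Lt^{r_n},\Lambda^{r_n}_L)$. Then $\Lambda$ is a closed $\G_K$-stable subring of $\Lt^{H_L}$, and:
\begin{enumerate}
\item for every $c>0$ and all open subgroups $H'\subset H''$ of $H_L$, there is $\beta\in\Lt^{H'}$ with $v(\beta)>-c$ and $\sum_{h\in H''/H'}h(\beta)=1$;
\item there is a $\Lambda$-linear, $\G_K$-equivariant projector $\tau:\Lt^{H_L}\to\Lambda$ which loses at most $c_2$;
\item there is $\gamma\in\G_L$ with $v_p(\chi(\gamma)-1)=n$, and for such a $\gamma$ the operator $\gamma-1$ is bijective on $X=\ker\tau$, with an inverse which loses at most $c_3$.
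\end{enumerate}
\end{prop}

\begin{proof}
These are the estimates of \cite[Propositions 4.1.1 and 4.2.1]{BC08}. The second case is stated there on $\Lt^{r_0}=\At^{(0,1]}$, with the subring $\varphi^{-n}(\Lambda^{r_n}_L)$, and we have transported it by the isometry $\varphi^n$.
\end{proof}

Keep this notation and write $H=H_L$. We turn item (1) into a measure. Choose open normal subgroups $H=H_0\supset H_1\supset\cdots$ with trivial intersection. Choose $\beta_j\in\Lt^{H_{j+1}}$ with $v(\beta_j)>-c_1/2^{j+1}$ and $\sum_{h\in H_j/H_{j+1}}h(\beta_j)=1$. Put
\[
\mu(hH_j)=h(\beta_0\beta_1\cdots\beta_{j-1}),\qquad\mu(H)=1 .
\]
The trace condition says that $\mu$ is additive. Its values have valuation at least $-c_1$, and $\mu(gY)=g(\mu(Y))$ for $g\in H$ and $Y\subset H$ compact open.

Let $N$ be a complete valued module with trivial Galois action. A continuous function $f:H\to N\wo\Lt$ is a uniform limit of locally constant ones, so it can be integrated against $\mu$. For $g\in H$ we have
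\begin{equation}\label{eq:int}
v\Big(\int_Hf\,d\mu\Big)\geq\inf_hv(f(h))-c_1,\qquad g\Big(\int_Hf\,d\mu\Big)=\int_Hg\big(f(g^{-1}h)\big)\,d\mu(h).
\end{equation}

\begin{lemm}\label{lem:coeff}
The map $\Av(x)=\int_Hh(x)\,d\mu(h)$ projects $N\wo\Lt$ onto its $H$-invariants and loses at most $c_1$. We have
\[
(N\wo\Lt)^H=N\wo\Lt^H=(N\wo\Lambda)\oplus(N\wo X),
\]
and $\tau$ and $(\gamma-1)^{-1}$ extend with the same bounds. If $N$ is a valued ring, then $\tau$ is left and right linear over $N\wo\Lambda$.
\end{lemm}

\begin{proof}
The first sentence follows from \eqref{eq:int} and $\mu(H)=1$. The map $\Av$ sends $N\otimes\Lt$ into $N\otimes\Lt^H$, so by continuity the invariants are $N\wo\Lt^H$. The other claims follow by tensoring the operators of Proposition \ref{prop:TS} with $\mathrm{id}_N$. Lemma \ref{lem:tensor} ensures that the submodules carry the induced valuations.
\end{proof}

\subsection{Multivariable rings}\label{sec:multi}

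For each $\alpha\in\Delta$, choose $L_\alpha/K_\alpha$, $n_\alpha$, $(\Lt_\alpha,\Lambda_\alpha)$ and $\gamma_\alpha$ as in Proposition \ref{prop:TS}. Put
\[
\cAt=\cO_S\wo\bigwo_\alpha\Lt_\alpha^+,\qquad\cA=\cO_S\wo\bigwo_\alpha\Lambda_\alpha^+,\qquad\cBt=\cAt[1/p],\qquad\cB=\cA[1/p].
\]
By Lemma \ref{lem:tensor} there are isometric inclusions $\cB\subset\cBt\subset\Omega[1/p]$, where $\Omega=\cO_S\wo\bigwo_\alpha\Lt_\alpha$. The factor $\G_{K_\alpha}$ of $\G_{\uK,\Delta}$ acts through the tensor factor of index $\alpha$.

If all the pairs are of the first kind, then $\cBt$ and $\cB$ are the rings $S\wo C_\Delta$ and $S\otimes L_{\un,\Delta}$ of Theorem \ref{thm:sen}. For a tuple $\us$ of positive real numbers, the rings of Theorem \ref{thm:main} are
\begin{align*}
\cBt^{\us}&=S\wo\Bt^{\dagger,\us}_\Delta=\Big(\cO_S\wo\bigwo_\alpha\At^{\dagger,s_\alpha}\Big)[1/p],\\
\cB^{\us}_{\uL}&=S\wo\B^{\dagger,\us}_{\uL,\Delta}=\Big(\cO_S\wo\bigwo_\alpha\A^{\dagger,s_\alpha}_{L_\alpha}\Big)[1/p],
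\end{align*}
with valuation $v_{\us}$. Again $\cB^{\us}_{\uK}\subset\cB^{\us}_{\uL}\subset\cBt^{\us}$ isometrically. If all the pairs are of the second kind, then $(\cBt,\cB)=(\cBt^{\us},\cB^{\us}_{\uL})$ for $\us=r_{\un}:=(r_{n_\alpha})_\alpha$. By \eqref{eq:radius} these rings have transition maps from $\us$ to any $\us'\geq\us$. They also have partial Frobenius maps $\varphi_\alpha$, which are isometric and multiply $s_\alpha$ by $p$.

\section{Descent by commuting period matrices}

\subsection{One variable, with noncommutative coefficients}

\begin{prop}\label{prop:one}
Keep the notation of Proposition \ref{prop:TS}. Let $R$ be a torsion-free, $p$-adically complete $\Zp$-algebra, not necessarily commutative, with its $p$-adic valuation. Let $\rho:\G_L\to1+p^kR$ be a continuous homomorphism. Then there are $M\in R\wo\Lt$ and $W\in R\wo\Lambda$ such that
\[
\rho(h)\,h(M)=M\quad(h\in H_L),\qquad\rho(\gamma)\,\gamma(M)=MW .
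\]
Moreover $v(W-1)>c_3$, and $M=1+p^km$ with $m\in R\wo\Lt$ and $v(m)\geq-(c_1+c_2+c_3)$. In particular $v(M-1)>c_3$.
\end{prop}

\begin{proof}
For $0\leq c<k$, the elements $1+p^km$ of $R\wo\Lt$ with $v(m)\geq-c$ form a Galois-stable multiplicative group $\cU(c)$. Put
\[
U=\int_H\rho(h)\,d\mu(h).
\]
By \eqref{eq:int} we have $U\in\cU(c_1)$ and $\rho(h)h(U)=U$ for $h\in H$. Since $H$ is normal, $\rho(\gamma)\gamma(U)$ has the same invariance. Hence
\[
1+E:=U^{-1}\rho(\gamma)\gamma(U)
\]
is fixed by $H$, and it lies in $\cU(c_1)$.

For $y$ in the unit ball of $R\wo X$, define
\[
z(y)=E\,(1+\gamma(y)),\qquad\Phi(y)=(\gamma-1)^{-1}\big((1+y)\,\tau(z(y))-z(y)\big).
\]
This makes sense by Lemma \ref{lem:coeff}: since $\tau(y)=0$, the projector $\tau$ kills the expression in the large parentheses. Put $\kappa=k-c_1-c_2-c_3>0$. From $v(E)\geq k-c_1$ and the bounds on $\tau$ and $(\gamma-1)^{-1}$ we get
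\[
v(\Phi(y))\geq\kappa,\qquad v(\Phi(y)-\Phi(y'))\geq v(y-y')+\kappa .
\]
So $\Phi$ is a contraction of the unit ball, and it has a fixed point $y$. As $E$ is divisible by $p^k$, so is $y=\Phi(y)$. Thus $1+y\in\cU(c_1+c_2+c_3)$.

Put $W=1+\tau(z(y))$, so that $v(W-1)\geq k-c_1-c_2>c_3$. The equation $y=\Phi(y)$ reads
\[
(1+E)\,\gamma(1+y)=(1+y)\,W .
\]
Therefore $M=U(1+y)$ has all the required properties.
\end{proof}

\subsection{Several variables}

We return to the setting of \S\ref{sec:multi}. We write a basis as a row, so that changes of basis act on the right.

\begin{defi}
A basis $e$ of the $\cBt$-module $\cBt\otimes_SV$ is \emph{adapted} if it is fixed by $H_{\uL,\Delta}$ and if, for every $\alpha$, we have $\gamma_\alpha(e)=eW_\alpha$ with $W_\alpha\in\Mat_d(\cB)$ and $v(W_\alpha-1)>c_3$.
\end{defi}

\begin{lemm}\label{lem:unique}
Any two adapted bases span the same $\cB$-module.
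\end{lemm}

\begin{proof}
Let $e$ and $e'=eZ$ be adapted. Then $Z\in\GL_d(\cBt)$ is fixed by $H_{\uL,\Delta}$, and $W_\alpha\gamma_\alpha(Z)=ZW'_\alpha$. Fix $\alpha$, write $\Omega=N\wo\Lt_\alpha$, and let $\Av_\alpha$ and $\tau_\alpha$ be the operators of Lemma \ref{lem:coeff}, extended by inverting $p$. Since $\tau_\alpha$ is $\cB$-linear and commutes with $\gamma_\alpha$, the matrix $Y=Z-\tau_\alpha(Z)$ satisfies the same equation as $Z$. That is,
\[
(\gamma_\alpha-1)Y=Y(W'_\alpha-1)-(W_\alpha-1)\gamma_\alpha(Y).
\]
If $Y\neq0$, the right-hand side has valuation greater than $v(Y)+c_3$. This contradicts the bound on $(\gamma_\alpha-1)^{-1}$. So $Z$ is fixed by $\Pi_\alpha=\tau_\alpha\circ\Av_\alpha$ for every $\alpha$.

Now $p^k\Pi_\alpha$ maps $\Lt_\alpha^+$ into $\Lambda_\alpha^+$, because $c_1+c_2<k$. Hence $\prod_\alpha\Pi_\alpha$ maps $\cBt$ into $\cB$, and $Z\in\Mat_d(\cB)$. By symmetry $Z^{-1}\in\Mat_d(\cB)$.
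\end{proof}

\begin{theo}\label{thm:descent}
Suppose that $\G_{\uL,\Delta}$ acts trivially on $T/p^kT$. Then $\cBt\otimes_SV$ has an adapted basis $e$. Its $\cB$-span $D(V)$ is stable under $\G_{\uK,\Delta}$, and $e$ can be chosen $c_3$-fixed by $\G_{\uL,\Delta}$. For $x\in\mathcal X$, the image of $e$ is a basis of $D(V_x)$.
\end{theo}

\begin{proof}
Choose a basis $t$ of $T$, and let $\rho:\G_{\uK,\Delta}\to\GL_d(\cO_S)$ describe the action. Let $R_\alpha$ be the intersection of $\Mat_d(\cO_S)$ with the closed $\Qp$-subalgebra of $\Mat_d(S)$ generated by $\rho(\G_{L_\alpha})$. It is closed, and $p^jR_\alpha=R_\alpha\cap p^j\Mat_d(\cO_S)$ for all $j$. So Proposition \ref{prop:one} applies to $\rho:\G_{L_\alpha}\to1+p^kR_\alpha$ and gives elements $M_\alpha$ and $W_\alpha$. By Remark \ref{rem:coord} they lie in $R_\alpha\wo\Lt_\alpha^+$ and $R_\alpha\wo\Lambda^+_\alpha$. We map them to $\Mat_d(\cAt)$ and $\Mat_d(\cA)$; this does not decrease valuations.

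Let $\alpha\neq\alpha'$. The groups $\rho(\G_{L_\alpha})$ and $\rho(\G_{L_{\alpha'}})$ commute, so $R_\alpha$ and $R_{\alpha'}$ commute. Hence $M_{\alpha'}$ commutes with $M_\alpha$ and $W_\alpha$. It is also fixed entrywise by $\G_{L_\alpha}$. Put $M=\prod_\alpha M_\alpha$. Then $v(M-1)>c_3$, so $M\in\GL_d(\cAt)$, and for $g\in\G_{L_\alpha}$ we have
\[
\rho(g)\,g(M)=\rho(g)\,g(M_\alpha)\prod_{\alpha'\neq\alpha}M_{\alpha'} .
\]
This is $M$ if $g\in H_{L_\alpha}$, and it is $MW_\alpha$ if $g=\gamma_\alpha$. So $e=tM$ is adapted.

Let $\sigma\in\G_{\uK,\Delta}$. The commutator of $\sigma$ and $\gamma_\alpha$ lies in $\G_{L_\alpha}\cap\ker\chi=H_{L_\alpha}$. Hence $\sigma(e)$ is adapted, with matrices $\sigma(W_\alpha)$, and Lemma \ref{lem:unique} shows that $\sigma$ preserves $D(V)$. An element $g\in\G_{\uL,\Delta}$ acts on $e$ by $M^{-1}\rho(g)g(M)$. Each of the three factors differs from $1$ by a matrix of valuation greater than $c_3$, so $e$ is $c_3$-fixed.

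Finally, $S\to S_x$ is continuous, and the norm of $S_x$ is multiplicative. Passing to powers shows that this map does not decrease valuations. So the image of $e$ is an adapted basis for $V_x$.
\end{proof}

\subsection{Sen theory in families}

\begin{proof}[Proof of Theorem \ref{thm:sen}]
Take $k=v_p(12p)$ and the pairs $(C,(L_\alpha)_{n_\alpha})$. Theorem \ref{thm:descent} gives the module $D=D(V)$ and its compatibility with specialization. Any module with properties (1)--(3) is spanned by an adapted basis, so it equals $D$ by Lemma \ref{lem:unique}.
\end{proof}

\subsection{Overconvergent modules in families}\label{sec:oc}

Call a triple $(T,\uL,\un)$ \emph{admissible} for $V$ if:
\begin{itemize}
\item each $L_\alpha/K_\alpha$ is finite Galois, and $\G_{\uL,\Delta}$ acts trivially on $T/p^kT$;
\item $n_\alpha\geq n(L_\alpha)$, and $\A^{\dagger,r_{n_\alpha}}_{L_\alpha}[1/p]$ contains Galois coordinates for $H_{K_\alpha}/H_{L_\alpha}$.
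\end{itemize}
The first condition can be met by continuity of $\rho$. The second holds for large $\un$, since $\B^\dagger_{L_\alpha}$ is a field with a faithful action of $H_{K_\alpha}/H_{L_\alpha}$.

Fix an admissible triple and put $\us(V)=r_{\un}$. Let $e$ be the basis constructed in Theorem \ref{thm:descent} for the pairs $(\Lt^{r_{n_\alpha}},\Lambda^{r_{n_\alpha}}_{L_\alpha})$. For $\us\geq\us(V)$, define
\[
D^{\us}_{\uL}=\cB^{\us}_{\uL}\otimes_{\cB}D(V)\subset\cBt^{\us}\otimes_SV,\qquad\D^{\dagger,\us}_{\uK,\Delta}(V)=(D^{\us}_{\uL})^{H_{\uK,\Delta}} .
\]
The inclusion holds because $e$ remains a basis of $\cBt^{\us}\otimes_SV$. The group $\Gamma_{\uK,\Delta}$ acts on $\D^{\dagger,\us}_{\uK,\Delta}(V)$. For $V_x$ we use the admissible triple $(\cO_{S_x}\otimes_{\cO_S}T,\uL,\un)$; Proposition \ref{prop:choices} deals with other choices.

This is the module of \cite[\S4.4]{PV25}. There the same two formulas are applied to $\varphi^{\un}$ of a module with a $c_3$-fixed basis at radius $r_0$. The image of that basis is adapted, so it spans $D(V)$ by Lemma \ref{lem:unique}.

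\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q=H_{\uK,\Delta}/H_{\uL,\Delta}$. The tensor products of the one-variable Galois coordinates are Galois coordinates for the action of $Q$ on $\cB^{\us}_{\uL}$. The trace of $Q$ is the tensor product of the traces $\A^{\dagger,s_\alpha}_{L_\alpha}\to\A^{\dagger,s_\alpha}_{K_\alpha}$. So it takes values in $\cB^{\us}_{\uK}$, and $(\cB^{\us}_{\uL})^Q=\cB^{\us}_{\uK}$. Lemma \ref{lem:galois} now gives (1), together with
\[
\cB^{\us}_{\uL}\otimes_{\cB^{\us}_{\uK}}\D^{\dagger,\us}_{\uK,\Delta}(V)=D^{\us}_{\uL} .
\]
Since $e$ is a basis of $\cBt^{\us}\otimes_SV$, this proves (2).

Let $\cB^{\us}_{\uL}\to\cB'$ be any $H_{\uK,\Delta}$-equivariant ring homomorphism. The last display and the projectivity in (1) give
\begin{equation}\label{eq:bc}
\big(\cB'\otimes_{\cB^{\us}_{\uL}}D^{\us}_{\uL}\big)^{H_{\uK,\Delta}}=(\cB')^{H_{\uK,\Delta}}\otimes_{\cB^{\us}_{\uK}}\D^{\dagger,\us}_{\uK,\Delta}(V).
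\end{equation}
Take $\cB'=S_x\otimes_{\Qp}\B^{\dagger,\us}_{\uL,\Delta}$. By the last assertion of Theorem \ref{thm:descent}, the left-hand side is $\D^{\dagger,\us}_{\uK,\Delta}(V_x)$. This proves (3).
\end{proof}

We complete the picture with the Frobenius structure and the dependence on choices.

\begin{prop}\label{prop:choices}
Let $\us\geq\us(V)$.
\begin{enumerate}
\item For $\us'\geq\us$, we have $\D^{\dagger,\us'}_{\uK,\Delta}(V)=\cB^{\us'}_{\uK}\otimes_{\cB^{\us}_{\uK}}\D^{\dagger,\us}_{\uK,\Delta}(V)$.
\item If $\us'$ is obtained from $\us$ by multiplying $s_\alpha$ by $p$, then $\varphi_\alpha$ induces an isomorphism $\varphi_\alpha^*\D^{\dagger,\us}_{\uK,\Delta}(V)\simeq\D^{\dagger,\us'}_{\uK,\Delta}(V)$.
\item If $(T',\uL',\un')$ is admissible for $V$, with $\uL\subset\uL'$ and $\un\leq\un'$, then the two triples define the same module for all $\us\geq r_{\un'}$.
\end{enumerate}
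In particular, any two admissible triples define the same module for large $\us$.
\end{prop}

\begin{proof}
Item (1) is a case of \eqref{eq:bc}. For the others, recall that $M_\alpha=1+p^km_\alpha$ with $v_{r_{n_\alpha}}(m_\alpha)\geq-(c_1+c_2+c_3)$. Apply \eqref{eq:radius} to the coordinates of $m_\alpha$ given by Remark \ref{rem:coord}. It shows that the same bound holds at every larger radius. Hence $v_{\us}(M-1)>c_3$ for all $\us\geq r_{\un}$, and $e$ is $c_3$-fixed by $\G_{\uL,\Delta}$ at all these radii.

So $e$ is adapted for $(\uL',\un')$. Lemma \ref{lem:unique} and \eqref{eq:bc} with $\cB'=\cB^{\us}_{\uL'}$ give (3). Now increase $n_\alpha$ by $1$. Both $e$ and $\varphi_\alpha(e)$ are then adapted, the latter because $\varphi_\alpha$ is an equivariant isometry. They therefore have the same span, and \eqref{eq:bc} for the map $\varphi_\alpha:\cB^{\us}_{\uL}\to\cB^{\us'}_{\uL}$ gives (2). The last assertion follows by comparing both triples with a third, larger one.
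\end{proof}

\begin{rema}\label{rem:fibre}
Write $\B=\B^{\dagger,\us}_{\uK,\Delta}$. Suppose that $\fm_x$ is finitely generated, so that there is an exact sequence of Banach spaces $S^j\to S\to S_x\to0$. A continuous surjection of $\Qp$-Banach spaces has a continuous linear section, so the sequence stays exact after applying $-\wo\B$. Thus $S_x\otimes_S(S\wo\B)=S_x\otimes_{\Qp}\B$, and Theorem \ref{thm:main}(3) holds with the ordinary tensor product.

For general $S$ the completion is needed, even for the trivial family. Take $S=\Qp\oplus\fm$, where $\fm^2=0$ and $\fm$ has an orthonormal basis $(f_i)_{i\geq0}$. Then $\fm\cdot(S\wo\B)=\fm\otimes_{\Qp}\B$. Let $\pi=[\varepsilon]-1$ be the cyclotomic variable of one of the factors. The sum $\sum_if_i\otimes\pi^i$ specializes to $0$. It does not lie in $\fm\otimes_{\Qp}\B$, because its coordinates span a $\Qp$-vector space of infinite dimension.
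\end{rema}

\end{document}
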